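\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\newcommand{\bK}{\mathbb K}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
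\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Affine closures in arbitrary complexity]{The affine closure of cotangent bundles of homogeneous spaces of arbitrary complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fu and Liu proved that the affine closure $\overline{T^*X}$ is a symplectic variety when $X$ is a quasi-affine horospherical space of a reductive group $G$. We give a necessary and sufficient condition which applies to every smooth quasi-affine $G$-variety $X$. Namely, $\overline{T^*X}$ is a symplectic variety if and only if the invariant ring $\bK[T^*X]^G$ is finitely generated, separates general orbits and has rational singularities. It is then terminal. For $X=G/H$ the answer therefore depends only on the isotropy representation.

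The condition always holds for spherical varieties. In complexity one it is equivalent to the positivity of an orbifold Euler number, and it fails for some homogeneous spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $\bK$ is algebraically closed of characteristic zero, varieties are irreducible, and $G$ is a connected reductive group with Borel subgroup $B=TU$. We write $\overline M=\Spec\bK[M]$ for the \emph{affine closure} of a normal quasi-affine variety $M$.

\subsection{Cotangent bundles and symplectic varieties}

Let $X$ be a smooth quasi-affine variety and put $S(X)=\bK[T^*X]$. We say that $\overline{T^*X}$ is a \emph{symplectic variety} if $S(X)$ is finitely generated and the canonical $2$-form of $T^*X$ is regular on a resolution of $\overline{T^*X}$; see \cite{Bea00}. Ginzburg and Kazhdan \cite{GK22} conjectured that this holds for $X=G/U$. Jia \cite{Jia25} proved it for $\SL_n$ and Gannon \cite{Gan24} in general, and both showed that the singularities are terminal. Fu and Liu \cite[Theorem 1.2]{FL25} then proved that $\overline{T^*(G/H)}$ is symplectic for every quasi-affine horospherical space $G/H$.

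Other known cases are $G/U_P$ for $G=\SL_n$ or $\GL_n$ \cite{GW25}, and the smooth loci of quotients by $2$-large actions \cite{FL26}. Gannon and Grantcharov \cite[Appendix]{Gra26} proved terminality for $\SL_n/[P,P]$. In the projective setting, Kononenko \cite{Kon26} treated the smooth equivariant compactifications of reductive groups.

\subsection{Arbitrary complexity}

Let $G$ act on $X$, with moment map $\mu\colon T^*X\to\fg^*$. The \emph{complexity} of $X$ is $c=\trdeg\bK(X)^B$. Its \emph{rank} $r$ is the dimension of the space $\fa^*\subset\mathfrak t^*$ spanned by the weights of the $B$-eigenfunctions in $\bK(X)$. The field $\bK(T^*X)^G$ has transcendence degree $2c+r$ (see Lemma \ref{l.cover}). Horospherical spaces have $c=0$. Our main result puts no restriction on the action.

\begin{thm}\label{t.main}
For a smooth quasi-affine $G$-variety $X$, the following are equivalent.
\begin{enumerate}
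\item $S(X)$ is finitely generated and $\overline{T^*X}$ is a symplectic variety.
\item $S(X)^G$ is finitely generated, of dimension $2c+r$, and has rational singularities.
\item $S(X)^G$ is finitely generated, of dimension $2c+r$, and $S(X)^G[1/h]$ has rational singularities for some non-zero $h\in\mu^*\bK[\fg^*]^G$.
\end{enumerate}
When these conditions hold, $\overline{T^*X}$ has terminal singularities.
\end{thm}

For homogeneous spaces the problem thus becomes one about the linear representation $\fh^\perp=(\fg/\fh)^*$.

\begin{cor}\label{c.hom}
Let $G/H$ be any quasi-affine homogeneous space. Then $\overline{T^*(G/H)}$ is a symplectic variety if and only if $\bK[\fh^\perp]^H$ is finitely generated, has rational singularities, and has fraction field $\bK(\fh^\perp)^H$.
\end{cor}

To pass from $S(X)^G$ to $S(X)$, we find finitely many functions on $T^*X$ such that the Liouville volume form has no pole along any valuation which is non-negative on them. Finite generation then follows from \cite{BCHM10}; a relative log canonical ring is used in a similar way in \cite{Kon26}. We work on Knop's cover of $T^*X$ \cite{Kno94}, whose quotient by $G$ is a family of Poisson varieties over $\fa^*$. The main difficulty lies in the special members of this family. We determine their divisors by a computation with Poisson brackets (Lemma \ref{l.vertical}). We then move them to general members by a volume-preserving $C^\infty$ flow (Proposition \ref{p.flow}), in the spirit of Duistermaat and Heckman \cite{DH82}.

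\subsection{Complexity at most one}

Suppose that $c=1$, and let $C$ be the smooth projective curve with $\bK(C)=\bK(X)^B$. Let $\cC\subset T^*X$ be the closure of the union of the conormal bundles of general $U$-orbits. The moment map of $T$ sends $\cC$ to $\fa^*$, and $\cC$ is generically smooth along each prime divisor $D$ dominating $\fa^*$. We say that $D$ \emph{lies over} $z\in C$ if $\ord_D|_{\bK(C)}=m_D\ord_z$ with $m_D>0$. Put
\[
N_z=\sum_D m_D,\qquad e(X)=2-2g(C)-\sum_{z\in C}\Big(1-\frac1{N_z}\Big),
\]
where $D$ runs over the prime divisors of $\cC$ which dominate $\fa^*$ and lie over $z$. Almost all $N_z$ equal $1$. We set $e(X)=+\infty$ if some $N_z$ is zero.

\begin{thm}\label{t.one}
For a smooth quasi-affine $G$-variety $X$ of complexity one, the following are equivalent.
\begin{enumerate}
\item $\overline{T^*X}$ is a terminal symplectic variety.
\item $S(X)$ is finitely generated.
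\item $\trdeg S(X)^G=r+2$.
\item $e(X)>0$.
\end{enumerate}
\end{thm}

If $0<e(X)<\infty$, the numbers $N_z$ define a Dynkin diagram of type $A$, $D$ or $E$. A finite cover of $\Spec S(X)^G$ is then a deformation of the corresponding Kleinian singularity (Proposition \ref{p.ADE}).

\begin{cor}\label{c.small}
The affine closure $\overline{T^*X}$ is a terminal symplectic variety in the following cases.
\begin{enumerate}
\item $X$ is a smooth quasi-affine spherical variety.
\item $X=G/U_P$, where $U_P$ is the unipotent radical of a parabolic subgroup.
\item $X=G/H$ has complexity one and $H^\circ$ has no non-trivial character.
\end{enumerate}
\end{cor}

By \cite[Theorem 1.6]{FL25}, case (2) gives \cite[Conjecture 1.7]{FL25}. Case (3) is sharp: it fails if characters are allowed, and it fails for unipotent $H$ in complexity two (Example \ref{e.nagata}). For $c\geq2$, Theorem \ref{t.main} is a criterion and we do not classify the varieties which satisfy it; see also Remark \ref{r.sharp}.

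\section{Preliminaries}

The data in the statements above descend to an algebraically closed field of finite transcendence degree, and the statements are unaffected by extensions of algebraically closed fields. So we assume from now on that $\bK=\bC$. We write $\theta$ for the Liouville form of a cotangent bundle, $\omega=d\theta$, and $v_D=\ord_D$.

We shall use twice that the vector fields on a normal variety lift to its functorial log resolution, and that the lifts are tangent to the exceptional divisors \cite[Corollary 4.7]{GKK10}.

\subsection{Volume forms and finite generation}

Let $K$ be a function field and $\Omega$ a non-zero rational form of top degree. A \emph{divisorial valuation} of $K$ is $v=\lambda\ord_D$, where $\lambda\in\bQ_{>0}$ and $D$ is a prime divisor on a normal model of $K$. We put $a_\Omega(v)=\lambda(1+\ord_D\Omega)$. By the Hurwitz formula, this number is unchanged when $v$ is extended to a finite extension of $K$. Recall that the restriction of a divisorial valuation to a subfield containing $\bK$ is trivial or divisorial.

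\begin{defn}
A finitely generated subalgebra $R\subset K$ \emph{controls} $\Omega$ if $a_\Omega(v)>0$ for every divisorial valuation $v$ of $K$ which is non-negative on $R$.
\end{defn}

Equivalently, $\Omega$ is regular on one, and hence on every, smooth model of $K$ which is proper over $\Spec R$. Any larger finitely generated subalgebra then controls $\Omega$ too.

\begin{lem}\label{l.fg}
Let $M$ be a smooth quasi-affine variety with a nowhere vanishing regular top form $\Omega$. If a subalgebra $R\subset\bK[M]$ controls $\Omega$, then $\bK[M]$ is finitely generated and $\overline M$ has rational Gorenstein singularities.
\end{lem}

\begin{proof}
Enlarge $R$ so that it is normal and $M$ is open in $\Spec R$. Take a projective resolution $Z\to\Spec R$ which is an isomorphism over $M$ and such that $D=Z\setminus M$ is a simple normal crossing divisor. The pair $(Z,\frac12D)$ is klt, and $K_Z+\frac12D$ is big over $\Spec R$ because the morphism is birational. Put $D'=2\operatorname{div}(\Omega)+D$. By \cite[Theorem 1.2]{BCHM10}, the algebra $\bigoplus_{m\geq0}H^0(Z,mD')$ is finitely generated. Since $\Omega$ is regular on $Z$, the divisor $D'$ is effective with support $D$. So $\bK[M]=\bigcup_mH^0(Z,mD')$ is a quotient of this algebra.

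Now $\overline M\setminus M$ has codimension at least two \cite[Theorem 4.2]{Gro97}, so $\Omega$ trivializes $K_{\overline M}$. As $\bK[M]$ controls $\Omega$, the singularities are canonical, hence rational \cite[Theorem 5.22]{KM98} and Gorenstein.
\end{proof}

\begin{lem}\label{l.torus}
Suppose that $R\subset K$ controls $\Omega$. Let $t_1,\dots,t_r$ be indeterminates and $f_i,g_i\in K^\times$. Then the algebra generated by $R$ and all the $f_it_i$, $g_it_i^{-1}$ controls $\Omega\wedge d\log t_1\wedge\dots\wedge d\log t_r$.
\end{lem}

\begin{proof}
By induction we may take $r=1$. Let $v$ be a divisorial valuation of $K(t)$ which is non-negative on this algebra, and put $\Omega'=\Omega\wedge d\log t$. If $v|_K$ is trivial, then $v(t)=0$. So $v$ is given by a closed point of $\bG_m$ over $K$, and $a_{\Omega'}(v)>0$. Otherwise $v|_K$ is given by a smooth prime divisor $\Gamma$ on a smooth model $Z$, and after shrinking $Z$ we may assume that $\Omega$ is regular on $Z$. The pair $(Z\times\bP^1,\Gamma\times\bP^1+Z\times\{0,\infty\})$ is log canonical, so $a_{\Omega'}(v)\geq v(\Gamma\times\bP^1)>0$.
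\end{proof}

\subsection{Two facts on one-forms}

\begin{lem}\label{l.coord}
Let $D=\{u=0\}$ be a reduced prime divisor on a smooth variety of dimension $2n$. Let $\vartheta$ be a regular $1$-form such that $d\vartheta$ is non-degenerate. Suppose that $\vartheta=q\,du+\sum_{i=2}^np_i\,dx_i$, where the $x_i$ are regular and algebraically independent on $D$, and $q,p_i$ are rational functions. Then $q,p_i$ are regular at the generic point of $D$, and $q,p_i,x_i$ are algebraically independent on $D$.
\end{lem}

\begin{proof}
At the generic point of $D$, the forms $du,dx_i$ are part of a basis of the cotangent sheaf. This gives the regularity. The non-degeneracy of $d\vartheta$ then says that $u,q,x_i,p_i$ are \'etale coordinates.
\end{proof}

\begin{lem}\label{l.conn}
Let $\bG_m$ act on a normal affine variety $Q$, with non-negative weights on $\bK[Q]$, and let $\varepsilon$ be the vector field of the action. There is no invariant regular $1$-form $\vartheta$ on $Q_{\rm reg}$ such that $\vartheta(\varepsilon)$ is a non-zero constant.
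\end{lem}

\begin{proof}
Such a form descends to the smooth locus of the quotient of $Q$ by a finite subgroup of $\bG_m$. So we may assume that $\bK[Q]$ is generated in degree one over $\bK[Q]_0$. The fixed locus $Q_0=\Spec\bK[Q]_0$ lies in $Q_{\rm sing}$, which has codimension at least two. Hence a general fiber of $\Proj\bK[Q]\to Q_0$ has positive dimension and meets the image of $Q_{\rm sing}\setminus Q_0$ in codimension at least two. It therefore contains a complete curve which avoids this image. On the normalization of the curve, $\vartheta$ defines an algebraic connection on the pull-back of $\cO(1)$. This is impossible for a line bundle of positive degree.
\end{proof}

\section{Invariant functions on the cotangent bundle}

From now on $X$ is a smooth quasi-affine $G$-variety. We put $M=T^*X$, $S=S(X)$ and $K=\bK(M)$, and we identify $\fg^*$ with $\fg$ by an invariant form.

\subsection{Knop's cover}

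This subsection recalls constructions from \cite[\S\S\,2--3]{Kno94}. The local structure theorem (see also \cite[\S\,4]{Tim11}) provides a parabolic subgroup $P=LU_P\supset B$, a quotient torus $A$ of $L$ of dimension $r$, and a $P$-stable open subset
\[
X_0\cong U_P\times A\times C_0
\]
of $X$. Here $C_0$ is smooth and affine of dimension $c$, and $P$ acts on $X_0/U_P=A\times C_0$ by translations of $A$. Since $X$ is quasi-affine, the centralizer of a general element of $\fa^*$ is $L$ \cite[Lemma 3.1]{Kno94}. These elements form the open set $\fa^\circ=\{h_0\neq0\}$, where $h_0\in\bK[\fa^*]$ is the product of the coroots of $U_P$. For a variety over $\fa^*$, a superscript $\circ$ denotes the part over $\fa^\circ$.

Let $\cC_0\cong U_P\times T^*A\times T^*C_0$ be the conormal bundle to the $U_P$-orbits in $X_0$, which are also the $U$-orbits. Let $\cC$ be its closure in $M$. Then $\mu(\cC)\subset\fa^*+\fu_P$, and we write $\mu|_{\cC}=\xi+\nu$ accordingly. The adjoint action gives an isomorphism $U_P\times\fa^\circ\cong\fa^\circ+\fu_P$. Hence
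\[
\cC^\circ\cong U_P\times\Sigma,\qquad\text{where }\Sigma=\cC\cap\mu^{-1}(\fa^\circ).
\]
The variety $\Sigma$ is quasi-affine and has the open subset $\Sigma_0\cong A\times\fa^\circ\times T^*C_0$. The group $L$ acts on it through $A$. For a character $\chi$ of $A$, let $t^\chi$ be the corresponding function. A basis $\chi_1,\dots,\chi_r$ of characters gives functions $t_i=t^{\chi_i}$ and coordinates $\xi_i$ on $\fa^*$, and
\[
\theta|_{\Sigma_0}=\sum_i\xi_i\,d\log t_i+\theta_{T^*C_0}.
\]
We fix the sign of the Poisson bracket by $\{\xi_i,t_i\}=t_i$. Put
\[
E=\bK(T^*C_0),\qquad F=E(\xi)=\bK(\Sigma)^A,\qquad
\Omega_F=d\xi_1\wedge\dots\wedge d\xi_r\wedge\omega_{T^*C_0}^c .
\]
Finally let $\wt\fg=G\times_P(\fa^*+\fu_P)$ and $\wh K=\bK(G\times_P\cC)$. Note that $\wh K^G=\bK(\cC_0)^P=F$.

\begin{lem}\label{l.cover}
\begin{enumerate}
\item The action map $G\times_P\cC\to M$ makes $\wh K=K(\xi)$ a finite extension of $K$. The field $\wh K$, with the pull-back of $\theta$, is the function field of $T^*U_P^-\times T^*A\times T^*C_0$, with its Liouville form.
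\item Let $\wh M$ be the normalization of $M$ in $\wh K$. Then $\xi$ is regular on $\wh M$, and $\wh M^\circ\cong G\times_L\Sigma$ is \'etale over $M$. The variety $\Sigma$ is smooth and $\omega|_\Sigma$ is non-degenerate.
\end{enumerate}
\end{lem}

\begin{proof}
The pull-back of $\theta$ to the open subset $U_P^-\times\cC_0^\circ$ of $G\times_P\cC$ is
\[
\langle\nu,g^{-1}dg\rangle+\sum_i\xi_i\,d\log t_i+\theta_{T^*C_0},\qquad g\in U_P^- .
\]
Since $\nu$ identifies $\cC_0^\circ$ with $\fu_P\times\Sigma_0$, this is the stated Liouville form. Its differential is non-degenerate and the dimensions agree, so $\wh K/K$ is finite.

Invariant polynomials on $\fg$ take the same value at $\mu$ and at $\xi$. So $\bK[\xi]$ is finite over $\mu^*\bK[\fg]^G$, and $\xi$ is regular on $\wh M$. The variety $G\times_P\cC$ is closed in $M\times_\fg\wt\fg$. The variety $\wt\fg^\circ=G/L\times\fa^\circ$ is closed in $\fg\times\fa^\circ$ and unramified over $\fg$. Thus $G\times_P\cC^\circ=G\times_L\Sigma$ is closed in $M\times\fa^\circ$, which gives $\wh K=K(\xi)$, and it is unramified over $M$. A dominant unramified morphism from a variety to a normal variety is \'etale. So $G\times_L\Sigma$ is smooth and equals $\wh M^\circ$. At a point $\sigma\in\Sigma$ we have $T_\sigma M=\mathfrak l^\perp\sigma\oplus T_\sigma\Sigma$. The summands are $\omega$-orthogonal because $\mu(\Sigma)\subset\mathfrak l$, so $\omega|_\Sigma$ is non-degenerate.
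\end{proof}

The ring $\wh S=\bK[\wh M]$ is the integral closure of $S$ in $\wh K$. Our main object is
\[
R=\wh S\cap F .
\]
The minimal polynomial over $K$ of an element of $R$ has coefficients in $S^G$. So $R$ is the integral closure of $S^G$ in $F$. In particular, $\Frac R=F$ if and only if $\trdeg S^G=2c+r$, and this holds if and only if $\Frac S^G=K^G$. Since $G\times_P\cC_0\to M$ factors through $\wh M$, we have
\begin{equation}\label{eq.sandwich}
\bK[\xi]\subset R\subset\bK[\fa^*\times T^*C_0].
\end{equation}

\subsection{Vertical and horizontal divisors}

A prime divisor of $\wh M$ or of $\Sigma$ is called \emph{horizontal} if it dominates $\fa^*$, and \emph{vertical} otherwise.

\begin{lem}\label{l.vertical}
If $D\subset\wh M$ is vertical, then $v_D$ is trivial on $E$.
\end{lem}

\begin{proof}
Put $\cO=\cO_{\wh M,D}$. Let $h\in\bK[\xi]$ be a non-zero polynomial of least degree with $v_D(h)>0$, and choose $i$ with $h_i=\partial h/\partial\xi_i\neq0$. Then $v_D(h_i)=0$. Suppose that $f\in E^\times$ has $v_D(f)\neq0$, and put
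\[
\alpha=d\log h,\qquad\beta=d\log t_i,\qquad\gamma=d\log f .
\]
By Lemma \ref{l.cover}(1), the Poisson tensor $\pi$ satisfies
\[
\pi(\alpha,\gamma)=\pi(\beta,\gamma)=0,\qquad\pi(\alpha,\beta)=h_i/h\notin\cO .
\]

Choose \'etale coordinates $x_1,x_2,\dots$ on $M$ at the generic point of the image of $D$, such that this image is $\{x_1=0\}$. Let $V=\bigoplus_{j\geq2}\cO\,dx_j$. Then $\pi(V,V)\subset\cO$, because $\pi$ is regular on $M$. The module of $1$-forms with logarithmic poles along $D$ is $\cO\,d\log x_1\oplus V$. It contains $\alpha,\beta,\gamma$, and $\alpha,\gamma$ have non-zero residues. So $\beta=b\alpha+\beta'$ and $\gamma=b'\alpha+\gamma'$ with $\beta',\gamma'\in V$, $b\in\cO$ and $b'\in\cO^\times$. Then
\[
0=\pi(\beta,\gamma)=\pi(\beta',\gamma)=b'\pi(\beta',\alpha)+\pi(\beta',\gamma')=b'\pi(\beta,\alpha)+\pi(\beta',\gamma').
\]
Hence $\pi(\alpha,\beta)\in\cO$, a contradiction.
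\end{proof}

A prime divisor of $\Sigma$ which is not $A$-stable does not occur in the divisor of any $A$-eigenfunction. For the remaining horizontal divisors we have the following.

\begin{lem}\label{l.horizontal}
Let $D\subset\Sigma$ be horizontal and $A$-stable. Then $v_D|_F$ is non-trivial and $a_{\Omega_F}(v_D|_F)=1$.
\end{lem}

\begin{proof}
If a one-parameter subgroup $\lambda$ of $A$ fixes $D$ pointwise, then $\langle\xi,\lambda\rangle$, which is the value of $\theta$ on its vector field, vanishes on $D$. So $\lambda$ is trivial, and $A$ acts on $D$ with finite kernel. As $\Sigma$ is quasi-affine, there are eigenfunctions $s_1,\dots,s_r\in\bK[\Sigma]$ with linearly independent weights which do not vanish on $D$. There is also a non-zero eigenfunction $s$ vanishing on $D$. Some product $s^k\prod s_i^{k_i}$ with $k>0$ lies in $F$, so $v_D|_F$ is non-trivial.

Let $y_1\in F$ be a uniformizer of $v_D|_F$, and let $y_2,y_3,\ldots\in F$ lift a transcendence basis of its residue field. Write $\Omega_F=f\,d\log y_1\wedge\bigwedge_{j\geq2}dy_j$, so that $a_{\Omega_F}(v_D|_F)=v_D(f)$. The $y_j$ with $j\geq2$ and the $s_i$ restrict to a transcendence basis of $\bK(D)$. Hence $\Omega_F\wedge\bigwedge_id\log s_i$ has order $v_D(f)-1$ along $D$. This form is a non-zero constant multiple of the top power of $\omega|_\Sigma$, so $v_D(f)=1$.
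\end{proof}

Let $\cP$ be the algebra of those elements of $E[\xi][t_1^{\pm1},\dots,t_r^{\pm1}]$ which are regular along every horizontal divisor of $\Sigma$. It is an intersection of Poisson subalgebras of $\bK(\Sigma)$, and it is $A$-stable. Thus
\[
\cP=\bigoplus_\chi\cP_\chi,\qquad\cP_\chi\subset Ft^\chi,\qquad\{\cP_\chi,\cP_{\chi'}\}\subset\cP_{\chi+\chi'} .
\]

\begin{cor}\label{c.P0}
We have $R=\cP_0$.
\end{cor}

\begin{proof}
One inclusion follows from \eqref{eq.sandwich}. Conversely, an element of $\cP_0$ is regular along the vertical divisors of $\wh M$ by Lemma \ref{l.vertical}. It is regular along the horizontal ones because $\wh M^\circ=G\times_L\Sigma$.
\end{proof}

\subsection{An obstruction to finite generation}

The next result should be compared with Losev's work on closed orbits in affine Hamiltonian varieties \cite{Los09}. We make no assumption on the singularities.

\begin{prop}\label{p.necessary}
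If $S$ is finitely generated, then $\dim S^G=2c+r$.
\end{prop}

\begin{proof}
The ring $\wh S$ is finite over $S$, and the complement of $\wh M$ in $\Spec\wh S$ has codimension at least two. As $G/L$ is affine, the map $\wh M^\circ\to G/L$ extends to $\Spec\wh S[1/h_0]$. Its fiber is a normal affine variety in which the complement of $\Sigma$ has codimension at least two. So $\bK[\Sigma]$ is finitely generated.

Suppose that a non-trivial one-parameter subgroup $\lambda$ of $A$ is non-negative on all weights of $\bK[\Sigma]$. Then the form $\theta/\langle\xi,\lambda\rangle$ on $\{\langle\xi,\lambda\rangle\neq0\}\subset\overline\Sigma$ contradicts Lemma \ref{l.conn}. So there is no such $\lambda$, and the weights of $\bK[\Sigma]$ form a group. Every element of $F$ is a quotient of two regular eigenfunctions of the same weight. Multiplying both by an eigenfunction of the opposite weight, we see that $F$ is the fraction field of $\bK[\Sigma]^A=R[1/h_0]$.
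\end{proof}

\section{Varieties of arbitrary complexity}

\subsection{From the invariants to the cotangent bundle}

In this subsection we make the following assumption.
\begin{itemize}
\item[$(*)$] The algebra $R$ is finitely generated with fraction field $F$, and $R[1/h]$ has rational singularities for some non-zero $h\in\bK[\xi]$.
\end{itemize}
Replacing $h$ by a multiple, we assume that $h_0$ divides $h$ and that $h$ vanishes on all vertical divisors contained in $\Sigma\setminus\Sigma_0$. Put $Y=\Spec R$. A subscript $h$ denotes the locus $h\neq0$.

\begin{lem}\label{l.generic}
\begin{enumerate}
\item The algebra $R[1/h]$ controls $\Omega_F$.
\item Each $\cP_\chi$ is a non-zero finite $R$-module.
\item The algebra $\cP[1/h]$ equals $\bK[\Sigma_h]$ and is finitely generated.
\end{enumerate}
\end{lem}

\begin{proof}
By Corollary \ref{c.P0}, the Krull domain $R$ is cut out by the valuations of the height one primes of $E[\xi]$ and by the valuations of Lemma \ref{l.horizontal}. This family has finite character, so it contains the valuation of every prime divisor of $Y$ \cite[Theorem 12.3]{Mat86}. All its members have $a_{\Omega_F}>0$. Hence $\Omega_F$ is regular on $Y_{\rm reg}$, and (1) follows because $Y_h$ has rational singularities.

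The horizontal poles of $t^\chi$ are $A$-stable. By Lemma \ref{l.horizontal} and the equality $\Frac R=F$, some non-zero element of $R$ vanishes on all of them. So $\cP_\chi\neq0$. Multiplication by a non-zero element of $\cP_{-\chi}$ embeds $\cP_\chi$ in $R$, which proves (2).

The equality in (3) follows from the choice of $h$. The volume form of $\Sigma_h$ is a constant multiple of $\Omega_F\wedge\bigwedge_id\log t_i$. By (1), (2) and Lemma \ref{l.torus}, it is controlled by a subalgebra of $\bK[\Sigma_h]$. Now apply Lemma \ref{l.fg}.
\end{proof}

The key step is to remove the localization in Lemma \ref{l.generic}(1).

\begin{prop}\label{p.flow}
The algebra $R$ controls $\Omega_F$.
\end{prop}

\begin{proof}
We may assume that $h$ is not constant. Fix a closed embedding $y=(y_1,\dots,y_N)\colon Y\to\bC^N$. A meromorphic top form on a manifold is holomorphic if it is locally square integrable. So it suffices to show that for each $b>0$ and each $\xi^0\in\fa^*$ there is a neighborhood $O$ of $\xi^0$ with
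\begin{equation}\label{eq.volume}
\int_{\{\|y\|\leq b,\ \xi\in O\}}|\Omega_F|^2<\infty .
\end{equation}

\emph{Step 1: a vector field.} Choose a character $\chi$ at which the top degree part of $h$ does not vanish. By Lemma \ref{l.generic}, the algebra $\bigoplus_{k\geq0}\cP_{k\chi}[1/h]$ is normal and finitely generated. Replacing $\chi$ by a multiple, we may assume that it is generated in degree one. Its $\Proj$ is a normal variety $Y'$, projective and birational over $Y_h$. Let $Z\to Y'$ be the functorial log resolution. By Lemma \ref{l.generic}(1), the form $\Omega_F$ is regular on $Z$.

Let $s_j=f_jt^\chi$ be finitely many non-zero generators of the $R$-module $\cP_\chi$. The affine charts $Y'_i=\{s_i\neq0\}$ cover $Y'$. The ring $\bK[Y'_i]=\bigcup_ks_i^{-k}\cP_{k\chi}[1/h]$ is a Poisson algebra, and it is stable under the derivation
\[
\delta_i=s_i^{-1}\{\,\cdot\,,s_i\}=\partial_\chi+\{\,\cdot\,,\log f_i\}
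\]
of $F$. Here $\partial_\chi$ is differentiation in the direction $\chi\in\fa^*$, with $E$ held constant. Define
\[
\delta=\frac{\sum_j|f_j|^2\delta_j}{\sum_j|f_j|^2}.
\]
On the chart $Y_i'$, with $g_j=s_j/s_i$, we have
\[
\delta=\delta_i+\frac{\sum_j\overline{g_j}\,\{\,\cdot\,,g_j\}}{\sum_j|g_j|^2}.
\]
The derivations $\delta_i$ and $\{\,\cdot\,,g_j\}$ of $\bK[Y_i']$ lift to the resolution. Therefore $\delta$ is a $C^\infty$ vector field of type $(1,0)$ on all of $Z$. For $\zeta\in\bC$, consider the real vector field $V_\zeta=\zeta\delta+\overline{\zeta\delta}$. Along its trajectories, $\xi$ moves with constant velocity $\zeta\chi$.

\emph{Step 2: $V_\zeta$ preserves $|\Omega_F|^2$.} It suffices to check this on a dense open subset. There we use the coordinates $\xi_i$ together with local Darboux coordinates $x_a,p_a$ of $T^*C_0$, so that $|\Omega_F|^2$ is a constant multiple of Lebesgue measure. With $\phi=\log\sum_j|f_j|^2$ we have
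\[
\delta=\partial_\chi+\sum_a\Big(\frac{\partial\phi}{\partial x_a}\frac{\partial}{\partial p_a}-\frac{\partial\phi}{\partial p_a}\frac{\partial}{\partial x_a}\Big).
\]
The divergence of $V_\zeta$ is thus $2\operatorname{Re}\big(\zeta\sum_a(\phi_{x_ap_a}-\phi_{p_ax_a})\big)=0$.

\emph{Step 3: a bound which is uniform near $h=0$.} Since $\{R,\cP_\chi\}\subset\cP_\chi$, we can write $\{y_l,s_j\}=\sum_kc_{ljk}s_k$ with $c_{ljk}\in R$. Then
\[
\delta y_l=\frac{\sum_{j,k}c_{ljk}\overline{f_j}f_k}{\sum_j|f_j|^2},\qquad\text{so}\qquad|\delta y_l|\leq\sum_{j,k}|c_{ljk}| .
\]
The right-hand side is continuous on all of $Y$. Hence there is $\kappa>0$ such that $\|\delta y\|\leq\kappa$ on $\{\|y\|\leq b+1\}\subset Z$.

\emph{Step 4: conclusion.} By the choice of $\chi$, there is $\zeta$ with $|\zeta|<1/\kappa$ and $h(\xi^0+\zeta\chi)\neq0$. Take a compact neighborhood $O$ of $\xi^0$ such that $h$ has no zero on $O+\zeta\chi$. Let $O'\subset O$ consist of those $\xi$ for which $h$ has no zero on the segment $\xi+[0,1]\zeta\chi$. The set $O\setminus O'$ has real dimension at most $2r-1$. So its preimage under the dominant map $Z\to\fa^*$ has measure zero.

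Consider a trajectory of $V_\zeta$ starting in $\{\|y\|\leq b,\ \xi\in O'\}\subset Z$. Up to time $1$ and as long as it exists, it stays in $\{\|y\|\leq b+1\}$ by Step 3, and it lies over a segment on which $h\neq0$. Since $Z\to Y_h$ is proper, it stays in a compact set, and so it exists up to time $1$. The time-one map is injective and preserves volume. It sends $\{\|y\|\leq b,\ \xi\in O'\}$ into
\[
\{\|y\|\leq b+1,\ \xi\in O+\zeta\chi\}.
\]
This is a compact subset of $Z$, so it has finite volume. This proves \eqref{eq.volume}.
\end{proof}

\begin{prop}\label{p.sufficient}
Under the assumption $(*)$, the algebra $S$ is finitely generated and $\overline{T^*X}$ is a symplectic variety.
\end{prop}

\begin{proof}
Let $\wt Y\to Y$ be a resolution. The map $\wt\fg\to\fa^*$ is smooth with irreducible fibers. So $W=\wt\fg\times_{\fa^*}\wt Y$ is a smooth variety, and it is proper over $\fg\times Y$. Its function field is $F'=F(g,\nu)$, and $\wh K=F'(t_1,\dots,t_r)$.

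Since $\fu_P\cong(\fg/\mathfrak p)^*$, the relative canonical bundle of $\wt\fg\to\fa^*$ is trivial. On the affine space $U_P^-\times(\fa^*+\fu_P)$, a generator restricts to a constant multiple of the product $dg\wedge d\nu$ of the Haar forms. So $\Omega'=dg\wedge d\nu\wedge\Omega_F$ is regular on $W$ by Proposition \ref{p.flow}. In other words, the algebra $R[\mu]\subset\wh S$ generated by $R$ and the components of $\mu$ controls $\Omega'$. By Lemma \ref{l.cover}(1), the volume form $\Omega=\omega^{\dim X}$ of $M$ is a constant multiple of $\Omega'\wedge\bigwedge_id\log t_i$.

A non-zero element $s\in\cP_{\pm\chi_i}$ is regular on the open subset $U_P^-\times U_P\times\Sigma_h$ of $\wh M$. This subset is the preimage under $(\mu,\xi)$ of an open subset of the image of $\wt\fg$ in $\fg\times\fa^*$. Hence $fs\in\wh S$ for some non-zero $f\in\bK[\mu,\xi]\subset F'$. By Lemma \ref{l.torus}, a finitely generated subalgebra of $\wh S$ controls $\Omega$.

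This subalgebra is integral over a finitely generated subalgebra $S_1\subset S$. Every extension to $\wh K$ of a valuation which is non-negative on $S_1$ is non-negative on it. So $S_1$ controls $\Omega$ in $K$. By Lemma \ref{l.fg}, the algebra $S$ is finitely generated with rational Gorenstein singularities. The form $\omega$ extends to a symplectic form on the smooth locus of $\overline M$, and then to a regular form on a resolution by \cite[Theorem 6]{Nam01a}.
\end{proof}

\subsection{Terminal singularities}

The group plays no role in the next statement.

\begin{prop}\label{p.terminal}
If $\overline{T^*X}$ is a symplectic variety, then it is terminal.
\end{prop}

\begin{proof}
Suppose not. By \cite{Nam01b}, the singular locus then has a component of codimension two. Its prime ideal $I\subset S$ is stable under all derivations, so it is a Poisson ideal. Canonical singularities are Du Val in codimension two, so this component is the center of a crepant divisor $D$. Such a divisor appears on every resolution, and we take the functorial one. At the generic point of $D$ the form $\omega$ is non-degenerate, and $\theta$ is regular because it is the contraction of $\omega$ with the Euler field.

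Let $w=v_D|_{\bK(X)}$. The variety $X$ is covered by affine open sets $X_f$ with $f\in\bK[X]$, and $\Spec S[1/f]=T^*X_f$ is smooth. So $w$ has no center on $X$; in particular it is non-trivial. Let $x_1\in\bK(X)$ be a uniformizer of $w$, and let $x_2,\dots,x_n$ lift a transcendence basis of its residue field $k$. On an \'etale neighborhood of the generic point of $D$, the function $u=x_1^{1/w(x_1)}$ is an equation of $D$. Write $\theta=q\,du+\sum_{l\geq2}p_l\,dx_l$. The embedding $\bK(X)\subset k((u))$ gives each $f\in S$ an expansion
\[
f=\sum_{i,j}f_{ij}u^iq^j,\qquad f_{ij}\in k[p_2,\dots,p_n],
\]
in which $j\geq0$ is bounded. By Lemma \ref{l.coord}, $v_D(f)$ is the least $i$ which occurs, so $i\geq0$. The Hamiltonian field of $f$ is tangent to $D$. So $\partial f/\partial q=\{f,u\}$ vanishes on $D$, that is, $f_{0j}=0$ for $j>0$.

For rational $s\geq0$, put $v_s(f)=\min\{i-sj\mid f_{ij}\neq0\}$. This is a divisorial valuation extending $w$, and $a_{\omega^n}(v_s)=1-s$. Since $S$ is finitely generated, there is a largest $s$ such that $v_s\geq0$ on $S$, and it is positive and rational. We fix this $s$. As $S$ controls $\omega^n$, we have $s<1$. The center $\{f\in S\mid v_s(f)>0\}$ is contained in $I$. If it had height at most one, then $v_s$ would have a center on $T^*X$ and $w$ would have one on $X$. So it equals $I$.

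Put $\tau=u^sq$. By the maximality of $s$, some $f\in S$ has $v_s(f)=0$ and an initial form $\varphi(\tau)$ with $\varphi'\neq0$. Choose $g\in I$ with the least value $a=v_s(g)>0$, and let $u^a\psi(\tau)$ be its initial form. Then $\{f,g\}$ has the initial form $a\,u^{a+s-1}\varphi'(\tau)\psi(\tau)$, because the terms of the bracket coming from $x_l,p_l$ have value at least $a$. So $\{f,g\}\in I$ has value $a+s-1<a$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}

\begin{proof}[Proof of Theorem \ref{t.main}]
Assume (1). Then $S$ has rational singularities \cite[Proposition 1.3]{Bea00}. So $S^G$ is finitely generated with rational singularities \cite{Bou87}, and its dimension is $2c+r$ by Proposition \ref{p.necessary}. This is (2), and (2) trivially implies (3).

Assume (3). Then $R$ is finite over $S^G$, and we have $\Frac R=F$ and $\Frac S^G=K^G$. Since $\wh K=K(\xi)$ has a $K$-basis consisting of $G$-invariant monomials in $\xi$, we have $F=K^G(\xi)$. Put $J=\mu^*\bK[\fg]^G$. Replacing $h$ by a multiple in $J$, we may assume that $\bK[\xi][1/h]$ is \'etale over $J[1/h]$. Then $\Spec(S^G[1/h]\otimes_J\bK[\xi])$ is finite and \'etale over $\Spec S^G[1/h]$, and $\Spec R[1/h]$ is one of its connected components. Thus $(*)$ holds, and (1) follows from Proposition \ref{p.sufficient}. The last assertion is Proposition \ref{p.terminal}.
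\end{proof}

\begin{proof}[Proof of Corollary \ref{c.hom}]
As $M=G\times_H\fh^\perp$, we have $S^G=\bK[\fh^\perp]^H$ and $K^G=\bK(\fh^\perp)^H$. The condition $\trdeg S^G=2c+r$ is equivalent to $\Frac S^G=K^G$.
\end{proof}

\section{Varieties of complexity one}

In \S\S\,5.1--5.2 we assume $c=1$ until the proof of Corollary \ref{c.small}. Then $C_0$ is an open subset of $C$. Since $\cC^\circ=U_P\times\Sigma$, the numbers $N_z$ can be computed from the horizontal divisors of $\Sigma$.

\subsection{The local rings}

For a non-constant $x\in\bK(C)$, write $\theta_{T^*C_0}=p\,dx$. The ring $\bK(C)[\xi,p]$, graded by $\deg\xi_i=\deg p=1$, does not depend on $x$. It contains $R$ by \eqref{eq.sandwich}. Let $\cA_z$ be its subring of elements regular along all horizontal divisors of $\Sigma$ which lie over $z$.

\begin{lem}\label{l.local}
We have $R=\bigcap_{z\in C}\cA_z$. Suppose that $N_z>0$, let $x$ be a local parameter at $z$, and put $\eta=xp$. Then there are linear forms $\ell_D$ on $\fa^*$, indexed by the horizontal divisors $D$ over $z$, such that
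\[
\cA_z=\cO_{C,z}[\xi,\eta,y]\Big/\Big(xy-\prod_D(\eta-\ell_D(\xi))^{m_D}\Big).
\]
\end{lem}

\begin{proof}
Let $D$ be a horizontal divisor and put $n_i=v_D(t_i)$. Suppose first that $v_D$ is trivial on $\bK(C)$. Evaluate $\theta=\sum\xi_i\,d\log t_i+p\,dx$ on a local vector field which is transversal to $D$ and kills $x$. The result is regular, so $\sum n_i\xi_i$ vanishes on $D$. Thus all $n_i$ are zero, and then $p$ is regular along $D$. So $D$ imposes no condition on $\bK(C)[\xi,p]$, and the first assertion follows from Corollary \ref{c.P0}.

Now let $D$ lie over $z$; it is then $A$-stable. Put $u=x^{1/m_D}$, $t_i'=t_iu^{-n_i}$ and $\ell_D=-\sum n_i\xi_i/m_D$. The $t_i'$ are algebraically independent on $D$, since their $m_D$-th powers are eigenfunctions with independent weights. We have
\[
\theta=\sum_i\xi_i\,d\log t_i'+q\,du,\qquad uq=m_D(\eta-\ell_D).
\]
By Lemma \ref{l.coord}, the functions $q,\xi_1,\dots,\xi_r$ are regular and algebraically independent on $D$. Extend $\ord_z$ to $\bK(C)(\xi)$ by Gauss's rule. For $f_j\in\bK(C)(\xi)$ we obtain
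\begin{equation}\label{eq.val}
v_D\Big(t^\chi\sum_{j\geq0}f_j(\eta-\ell_D)^j\Big)=\min_j\big\{m_D(\ord_zf_j-\ell_D(\chi))+j\big\}.
\end{equation}

The forms $\ell_D$ are pairwise distinct. Indeed, suppose that $\ell_D=\ell_{D'}$ and $m_D\leq m_{D'}$. By \eqref{eq.val}, every eigenfunction in $\bK[\Sigma]$ which vanishes on $D'$ also vanishes on $D$. Since $\Sigma$ is quasi-affine, $D=D'$.

Finally, expand $f\in\bK(C)[\xi,\eta]$ as a Laurent series $\sum_kg_k(\xi,\eta)x^k$. By \eqref{eq.val}, $v_D(f)\geq0$ if and only if $(\eta-\ell_D)^{km_D}$ divides $g_{-k}$ for all $k>0$. The polynomials $\eta-\ell_D$ are pairwise coprime, and the description of $\cA_z$ follows.
\end{proof}

\subsection{Proof of Theorem \ref{t.one}}

\begin{prop}\label{p.ADE}
\begin{enumerate}
\item If $e(X)\leq0$, then $\trdeg R\leq r+1$. If $e(X)<0$, then $R=\bK[\xi]$.
\item If $e(X)>0$, then $R$ is finitely generated, of dimension $r+2$, with rational singularities. If moreover $e(X)<\infty$, then $\Spec R\to\fa^*$ is flat and its fiber over $0$ is a Kleinian singularity.
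\end{enumerate}
\end{prop}

\begin{proof}
For almost all $z$ we have $\cA_z=\cO_{C,z}[\xi,p]$. So the $\cA_z$ are the stalks of a quasi-coherent sheaf $\cA$ of graded algebras of finite type on $C^+=\{z\mid N_z>0\}$, and $R=H^0(C^+,\cA)$. By Lemma \ref{l.local}, the relative spectrum of $\cA$ is flat over $\fa^*$. Its fibers are surfaces with at worst Du Val singularities of type $A$, so it has rational singularities \cite{Elk78}. This settles the case $e(X)=\infty$, in which $C^+$ is affine.

Suppose that $C^+=C$, and put $\Lambda=-K_C-\sum_z(1-1/N_z)z$. This $\bQ$-divisor has degree $e(X)$. Near $z$, the algebra $\cA/(\xi)$ is $\cO_C[\eta,\eta^{N_z}/x]$, and its part of degree $k$ is generated by $x^{k-\lfloor k/N_z\rfloor}p^k$. Hence
\[
\cA/(\xi)=\bigoplus_{k\geq0}\cO_C(\lfloor k\Lambda\rfloor).
\]
By flatness, the $(\xi)$-adic filtration of the degree $k$ part of $\cA$ has the quotients
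\[
\bK[\xi]_j\otimes\cO_C(\lfloor(k-j)\Lambda\rfloor),\qquad0\leq j\leq k .
\]
If $e(X)\leq0$, then $h^0(\lfloor k\Lambda\rfloor)\leq1$ for all $k$. So $\dim R_k=O(k^r)$ and $\trdeg R\leq r+1$. If $e(X)<0$, only the quotient with $j=k$ has sections, so $R=\bK[\xi]$.

If $e(X)>0$, then $C=\bP^1$, and $N_z=1$ outside three points. Let $N_1,N_2,N_3$ be the values at these points, so that $\sum1/N_i>1$. For $k\geq0$ we have
\[
\deg\lfloor k\Lambda\rfloor=\sum_i\lfloor k/N_i\rfloor-k\geq(k+1)\sum_i\frac1{N_i}-3-k>-2 .
\]
So $H^1$ vanishes for all the quotients above. It follows that $R$ is free over $\bK[\xi]$ and that $R/(\xi)=\bigoplus_kH^0(C,\lfloor k\Lambda\rfloor)$. By \cite{Pin77}, this is the ring of a normal graded surface singularity. It is resolved by a star of rational $(-2)$-curves, with chains of lengths $N_i-1$ attached to the central curve. Since $\sum1/N_i>1$, the singularity is Kleinian. Thus $R$ is finitely generated of dimension $r+2$. It has rational singularities near the vertex by \cite{Elk78}, and hence everywhere because it is positively graded.
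\end{proof}

\begin{proof}[Proof of Theorem \ref{t.one}]
Condition (1) includes (2). Proposition \ref{p.necessary} shows that (2) implies (3), and Proposition \ref{p.ADE}(1) shows that (3) implies (4). If (4) holds, then so does $(*)$ by Proposition \ref{p.ADE}(2). Then (1) follows from Propositions \ref{p.sufficient} and \ref{p.terminal}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.small}]
If $c=0$, then $R=\bK[\xi]$ by \eqref{eq.sandwich}. So $(*)$ holds, and Propositions \ref{p.sufficient} and \ref{p.terminal} give (1). The quasi-affine variety $G/U_P$ is spherical under $G\times L_P$, where a Levi subgroup $L_P$ of $P$ acts on the right. This gives (2). In case (3) the space $G/H$ is quasi-affine, since all characters of $H$ have finite order. For the same reason, every $H$-invariant rational function on the vector space $\fh^\perp$ is a quotient of invariant polynomials. So condition (3) of Theorem \ref{t.one} holds.
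\end{proof}

\subsection{Examples}

The divisors of $X$ itself give a lower bound for $N_z$.

\begin{lem}\label{l.lower}
Let $c=1$. Then $N_z\geq\sum_\Gamma m_\Gamma$, where $\Gamma$ runs over the prime divisors of $X$ with $\ord_\Gamma|_{\bK(C)}=m_\Gamma\ord_z$ and $m_\Gamma>0$.
\end{lem}

\begin{proof}
Let $x$ be a local parameter at $z$. Such a divisor $\Gamma$ is $B$-stable. Regard the $t_i$ as $B$-eigenfunctions on $X$, and put $u=x^{1/m_\Gamma}$ and $t_i'=t_iu^{-\ord_\Gamma t_i}$. As in Lemma \ref{l.local}, the $t_i'$ are algebraically independent on $\Gamma$. So \'etale locally at the generic point of $\Gamma$, the variety $\cC$ is the subbundle of $T^*X$ with basis $du,d\log t_1',\dots,d\log t'_r$, and $\xi_i$ is the coefficient of $d\log t_i'$. The restriction of this bundle to $\Gamma$ is a prime divisor of $\cC$. It dominates $\fa^*$ and lies over $z$ with multiplicity $m_\Gamma$.
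\end{proof}

\begin{example}\label{e.nagata}
We use subgroups of the kind introduced by Nagata \cite{Nag59}. Let $n\geq4$, let $z_1,\dots,z_n\in\bK$ be distinct, and put
\[
V=\Big\{w\in\bG_a^n\ \Big|\ \sum w_i=\sum z_iw_i=0\Big\}\subset(\SL_2)^n,\qquad X=(\SL_2)^n/V .
\]
The variety $X$ is quasi-affine because $V$ is unipotent. The diagonally embedded maximal torus of $\SL_2$ normalizes $V$ and acts on $X$ from the right. So $X$ is homogeneous under $G=(\SL_2)^n\times\bG_m$.

The left quotient of $(\SL_2)^n$ by a Borel subgroup is $(\bP^1)^n$. In affine coordinates $w_i$, the group $V$ acts on it by translations and $\bG_m$ by homotheties. Hence
\[
\bK(X)^B=\bK(x),\qquad x=\frac{\sum z_iw_i}{\sum w_i},
\]
and $X$ has complexity one. Over each point of $C=\bP^1$ lies a hyperplane, and over $z_i$ lies also the divisor $\{w_i=\infty\}$. By Lemma \ref{l.lower}, $e(X)\leq2-n/2\leq0$. Therefore $S(X)$ is not finitely generated, although $\bK[X]$ is finitely generated by \cite{Kno93}. Under $(\SL_2)^n$ alone, $X$ has complexity two and a unipotent stabilizer.
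\end{example}

\begin{example}
Let $H\cong\bG_a$ be any one-dimensional unipotent subgroup of $G$. The complexity of $G/H$ can be arbitrarily large. The action of $H$ on $\fh^\perp$ extends to a linear action of $\SL_2$, so $\bK[\fh^\perp]^H\cong\bK[\fh^\perp\oplus\bK^2]^{\SL_2}$. This algebra is finitely generated with rational singularities \cite{Bou87}. Its fraction field is $\bK(\fh^\perp)^H$ because $H$ is unipotent. By Corollary \ref{c.hom}, $\overline{T^*(G/H)}$ is a symplectic variety.
\end{example}

\begin{rem}\label{r.sharp}
The condition on the dimension cannot be removed from Theorem \ref{t.main}(2). For $n\geq5$ in Example \ref{e.nagata} we have $R=\bK[\xi]$. So $S(X)^G$, which is a direct summand of $R$ by the trace map, is finitely generated with rational singularities.

The condition on the singularities is redundant for $c\leq1$. Removing it in general would imply the Lipman--Zariski conjecture. Indeed, take $G$ trivial and $X=Z_{\rm reg}$, where $Z$ is a normal affine variety with locally free tangent sheaf. Then $\overline{T^*X}$ is a vector bundle over $Z$. If it is symplectic, then $Z$ is canonical, and hence smooth by \cite[Theorem 6.1]{GKKP11}. We do not know whether this condition is redundant for homogeneous spaces.
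\end{rem}

\end{document}
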